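\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\SHOI}{\mathcal{SHOI}}
\newcommand{\EXP}{\textsc{ExpTime}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\Lim}{\mathsf{lim}\,}

\title{Non-expansive Fuzzy $\ALC$:\\ Optimal Running Time and the Limit of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

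\begin{document}
\maketitle

\begin{abstract}
Non-expansive fuzzy $\ALC$ adds rational shifts to the Zadeh connectives. Gebhart, Schr\"oder and Wild have shown that it admits reasoning over general TBoxes in time $2^{O(n^3)}$, whereas the \L{}ukasiewicz connectives cause undecidability. We determine the exact cost and the exact range of this result. The optimal running time is $2^{\Theta(n^2)}$, and the lower bound is unconditional. Moreover, every extension of the logic by finitely many semialgebraic connectives is either \EXP-complete or undecidable. It is decidable precisely when the graphs of the connectives are defined by comparing values with algebraic constants and with rational shifts of other values or their negations. In all decidable cases, the \EXP bound persists under adding transitive roles, role hierarchies, inverses and nominals. It follows that no further connective of \L{}ukasiewicz logic with rational constants can be added to the non-expansive base without losing decidability.
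\end{abstract}

\section{Introduction}

In a fuzzy description logic, concepts and roles take truth degrees in the unit interval, and the cost of reasoning depends on how these degrees may be combined. The Zadeh connectives (minimum, maximum and $1-x$) allow decision procedures even for very expressive logics~\cite{Stoilos07}. With the \L{}ukasiewicz or product connectives, already $\ALC$ is undecidable over general TBoxes~\cite{BP11,CS11,BDP15}.

Gebhart, Schr\"oder and Wild~\cite{GSW25} have introduced an intermediate logic, \emph{non-expansive fuzzy $\ALC$}, which adds shifts by rational constants to the Zadeh connectives. Their main theorem says that threshold satisfiability over general TBoxes is \EXP-complete, and their tableau algorithm takes time $2^{O(n^3)}$ on inputs of size~$n$. They leave transitive roles, inverses and nominals to future work. Two further questions suggest themselves. Is the logic as cheap as two-valued $\ALC$, which is decidable in time $2^{O(n)}$? And how much more arithmetic can it bear?

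In the present work, we settle all three points. We consider extensions by arbitrary \emph{semialgebraic} connectives, continuous or not. These include the \L{}ukasiewicz, product and G\"odel connectives, hedges such as $x^2$, and rationally weighted averages. We call a connective \emph{octagonal} if its graph is a Boolean combination of comparisons of a variable~$y$ with $\pm x+q$, for $q$ rational, or with an algebraic constant. Our results are as follows.
\begin{enumerate}
\item For octagonal connectives, knowledge base satisfiability is in \EXP even with transitive roles, role hierarchies, inverses and nominals. For $\ALC$, the algorithm takes time $2^{O(n^2)}$ (Theorem~\ref{thm:upper}).
\item The exponent $n^2$ is optimal, already without additional connectives. This requires no complexity-theoretic assumption (Theorem~\ref{thm:lower}).
\item Every semialgebraic connective that is not octagonal makes non-expansive fuzzy $\ALC$ undecidable (Theorem~\ref{thm:dichotomy}).
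\end{enumerate}
In particular, a connective of \L{}ukasiewicz logic with rational constants preserves decidability only if it is already definable in the non-expansive base (Corollary~\ref{cor:maximal}).

Three technical lemmas are proved in the appendix; the main body contains sketches of their proofs.

\paragraph{Further related work}
Later work on the non-expansive base treats coalgebraic modalities without TBoxes~\cite{GSWcoalg} and uniform interpolation~\cite{GSWinterp}. We know of no improvement of the TBox result of~\cite{GSW25}.

The classification closest to ours is that of Borgwardt, Distel and Pe\~naloza~\cite{BDP15}, who vary the continuous t-norm and the available constructors. We instead fix the non-expansive base and its quantifiers, and vary the additional connectives. As in their undecidability proofs, we store data in truth values and copy it along roles. Representing counters by an irrational rotation goes back to Miller's work on timed automata~\cite{Miller00}. The geometric part of our proof is similar in spirit to the classification of reducts of real closed fields~\cite{MPP92}, but has to do without logical negation.

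Our algorithm combines type elimination~\cite{Pratt79}, the usual propagation along transitive roles~\cite{HST99}, and an abstraction akin to clock regions~\cite{AD94}. Order types of truth values have been used for G\"odel description logics~\cite{BDP14,BP17}, which have no shifts and interpret universal restrictions differently. Related \EXP bounds are known for two-valued description logics over a fixed concrete domain~\cite{BDK24,DG26}.

\section{Extensions of Non-Expansive Fuzzy $\ALC$}

We recall the logic of~\cite{GSW25}, adding connectives and the features of $\SHOI$.

\begin{convention}
\emph{Constants} in concepts and assertions are rationals in $[0,1]$, written as fractions in binary. We let $\bowtie$ range over $<,\le,>,\ge$. A set is \emph{semialgebraic} if it is first-order definable without parameters in the ordered field of reals. A \emph{connective} is a map $f\colon[0,1]^r\to[0,1]$, and is semialgebraic if its graph is. Throughout, $F$ is a fixed finite set of connectives.
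\end{convention}

\begin{definition}
\begin{enumerate}[wide]
\item A \emph{role} is a role name $R$ or its inverse $R^-$; we put $R^{--}=R$. \emph{Concepts} of $\SHOI(F)$ are given by
\[
C,D::=p\mid c\mid\neg C\mid C\ominus c\mid C\sqcap D\mid f(C_1,\dots,C_r)\mid\{o\}\mid\exists R.C,
\]
where $p$ is an atomic concept, $c$ a constant, $f\in F$, $o$ an individual name and $R$ a role. We abbreviate $C\sqcup D=\neg(\neg C\sqcap\neg D)$ and $C\oplus c=\neg(\neg C\ominus c)$.
\item An \emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$, maps $p^\I\colon\Delta^\I\to[0,1]$ and $R^\I\colon\Delta^\I\times\Delta^\I\to[0,1]$ with $(R^-)^\I(x,y)=R^\I(y,x)$, and elements $o^\I\in\Delta^\I$. The operators $\neg$, $\ominus c$, $\sqcap$ and $f$ act pointwise as $1-x$, $\max(x-c,0)$, $\min$ and $f$. The nominal $\{o\}$ has value $1$ at $o^\I$ and $0$ elsewhere, and
\[
(\exists R.C)^\I(x)=\sup_{y\in\Delta^\I}\min(R^\I(x,y),C^\I(y)).
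\]
\item A \emph{knowledge base} is a finite set of axioms, with at least one individual name, of the following forms:
\begin{itemize}
\item \emph{GCIs} $C\sqsubseteq D$ and \emph{role inclusions} $R\sqsubseteq S$, read as pointwise inequalities;
\item \emph{transitivity axioms} $\mathsf{Tr}(R)$, read as $\min(R^\I(x,y),R^\I(y,z))\le R^\I(x,z)$ for all $x,y,z$;
\item \emph{assertions} $C(o)\bowtie c$, read as $C^\I(o^\I)\bowtie c$.
\end{itemize}
A \emph{TBox} is a finite set of GCIs.
\item The \emph{size} of an expression counts each constant with its binary length and every other symbol as~$1$.
\item \emph{Threshold satisfiability in $\ALC(F)$} is satisfiability of knowledge bases that have no nominals, inverses or role axioms, and only one individual name.
\end{enumerate}
\end{definition}

\begin{remark}
Threshold satisfiability in $\ALC(\emptyset)$ is the problem studied in~\cite{GSW25}, with the same semantics and, up to a constant factor, the same size measure. In particular, suprema need not be attained. Our knowledge bases also cover ABoxes, since a role assertion $R(o,o')\bowtie c$ is equivalent to $(\exists R.\{o'\})(o)\bowtie c$.
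\end{remark}

We borrow the name of the following notion from static analysis~\cite{Mine06}.

\begin{definition}
An \emph{octagonal equation} has the form $x_j=\pm x_i+q$ with $i\ne j$ and $q$ rational, or $x_j=a$ with $a$ real algebraic. A subset of $[0,1]^d$ is \emph{octagonal} if it is defined by a Boolean combination of such equations and of the corresponding inequalities. A connective is octagonal if its graph is.
\end{definition}

\begin{example}\label{ex:octagonal}
\begin{enumerate}[wide]
\item The connectives of the non-expansive base are octagonal. So are the G\"odel implication ($x\Rightarrow y$ is $1$ if $x\le y$, and $y$ otherwise), the test for $x=1$, and the nilpotent minimum t-norm.
\item The graph of an octagonal connective has empty interior, so it is covered by finitely many hyperplanes given by octagonal equations. Hence none of
\[
\min(2x,1),\quad 0.9x,\quad x^2,\quad xy,\quad \tfrac{x+y}{2},\quad \min(x+\sqrt2-1,1)
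\]
is octagonal. For instance, the additive dampening in $(\exists\,\mathsf{trusts}.\mathsf{Informed})\ominus0.1\sqsubseteq\mathsf{Informed}$ belongs to a decidable logic. Admitting multiplication by $0.9$ as well will turn out to cause undecidability.
\end{enumerate}
\end{example}

\section{Type Elimination for Octagonal Connectives}

In this section, all connectives in $F$ are octagonal. We run type elimination on an infinite set of real-valued types, and then show that only exponentially many of them differ up to symmetry.

Fix a knowledge base $\K$ of size $n$ with $k$ individual names. Let $\sqsubseteq^*$ be the least preorder on roles that contains $(R,S)$ and $(R^-,S^-)$ for each role inclusion $R\sqsubseteq S$ in $\K$. Call $S$ \emph{transitive} if $\K$ contains $\mathsf{Tr}(S)$ or $\mathsf{Tr}(S^-)$. The \emph{closure} $\cl$ consists of
\begin{itemize}
\item the subconcepts of $\K$ and the nominals $\{o\}$ for the names $o$ in $\K$, and
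\item the concepts $\exists S.C$ where $\exists R.C$ occurs in $\K$ and $S\sqsubseteq^*R$ is transitive.
\end{itemize}
Put $m=|\cl|$. Then $m=O(n^2)$, and $m=O(n)$ if $\K$ has no role inclusions or no transitivity axioms.

\begin{definition}
\begin{enumerate}[wide]
\item A \emph{type} is a map $t\colon\cl\to[0,1]$ that respects constants and all connectives, takes values in $\{0,1\}$ on nominals, satisfies $t(C)\le t(D)$ for all GCIs $C\sqsubseteq D$ in $\K$, and satisfies
\begin{equation}\label{eq:sub}
t(\exists S.C)\le t(\exists R.C)\quad\text{whenever $\exists R.C\in\cl$ and $S\sqsubseteq^*R$ is transitive.}
\end{equation}
\item For types $s,t$, let $u_R(s,t)$ be the largest $\lambda\in[0,1]$ such that for all $\exists S.C\in\cl$ with $R\sqsubseteq^*S$,
\begin{align}
\min(\lambda,t(C))&\le s(\exists S.C),\label{eq:u1}\\
\min(\lambda,t(\exists S.C))&\le s(\exists S.C)\quad\text{if $S$ is transitive.}\label{eq:u2}
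\end{align}
This is a finite minimum of G\"odel implications. Put $w_R(s,t)=\min(u_R(s,t),u_{R^-}(t,s))$.
\item For a set $W$ of types, $\Phi(W)$ is the set of all $s\in W$ such that
\begin{equation}\label{eq:phi}
s(\exists R.C)\le\sup_{t\in W}\min(w_R(s,t),t(C))\quad\text{for all }\exists R.C\in\cl.
\end{equation}
\item An \emph{anchor} $\tau=(t_o)_o$ assigns to each individual name $o$ a type $t_o$ with $t_o(\{o\})=1$ and with $t_o(C)\bowtie c$ for all assertions $C(o)\bowtie c$ in $\K$. We write $V_\tau$ for the set of types $t$ such that, for all $o$, $t(\{o\})=1$ implies $t=t_o$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:types}
$\K$ is satisfiable iff there are an anchor $\tau$ and a set $W\subseteq V_\tau$ that contains all $t_o$ and satisfies $\Phi(W)=W$.
\end{lemma}

\begin{proof}
Let $\I$ be a model, and put $t_x(C)=C^\I(x)$. Each $t_x$ is a type, and the $t_{o^\I}$ form an anchor $\tau$ with $W=\{t_x\mid x\in\Delta^\I\}\subseteq V_\tau$. For $s=t_x$ and $t=t_y$, the value $\lambda=R^\I(x,y)$ satisfies \eqref{eq:u1} because $R^\I\le S^\I$. It satisfies \eqref{eq:u2} because, for transitive $S$,
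\[
\min(\lambda,(\exists S.C)^\I(y))\le\sup_z\min(S^\I(x,y),S^\I(y,z),C^\I(z))\le(\exists S.C)^\I(x).
\]
The same applies to $R^-$. Thus $R^\I(x,y)\le w_R(t_x,t_y)$, which gives $\Phi(W)=W$.

Conversely, given $\tau$ and $W$, put $\Delta^\I=W$, $p^\I(t)=t(p)$, $R^\I=w_R$ and $o^\I=t_o$. This respects inverses by the definition of $w_R$. By induction, $C^\I(t)=t(C)$ for all $C\in\cl$: for nominals use $W\subseteq V_\tau$, and for $\exists R.C$ use \eqref{eq:u1} and \eqref{eq:phi}. Hence GCIs and assertions hold. Role inclusions hold because $R\sqsubseteq^*S$ implies $u_R\le u_S$ and $u_{R^-}\le u_{S^-}$.

Finally, let $S$ be transitive and $\lambda=\min(w_S(s,t),w_S(t,t'))$. If $\exists R.C\in\cl$ and $S\sqsubseteq^*R$, then $\exists S.C\in\cl$, and \eqref{eq:u1}, \eqref{eq:u2}, \eqref{eq:sub} give, in this order,
\[
\min(\lambda,t'(C))\le\min(\lambda,t(\exists S.C))\le s(\exists S.C)\le s(\exists R.C).
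\]
If $R$ is transitive, two applications of \eqref{eq:u2} give $\min(\lambda,t'(\exists R.C))\le s(\exists R.C)$. So $\lambda\le u_S(s,t')$. Symmetrically $\lambda\le u_{S^-}(t',s)$, and hence $\lambda\le w_S(s,t')$.
\end{proof}

We now introduce the symmetries. Fix octagonal definitions of the connectives in $F$, and let $A$ be the set of numbers $a\in[0,1]$ with which they compare single variables. Let $N\le2^{O(n)}$ be a common denominator of the constants in $\K$ and the shifts $q$ in these definitions.

\begin{definition}
For finite $P\subseteq[0,1]$, let $\Aut(P)$ be the group of increasing bijections $\theta\colon\mathbb R\to\mathbb R$ that fix $P\cup A$ pointwise and satisfy $\theta(-x)=-\theta(x)$ and $\theta(x+\frac1N)=\theta(x)+\frac1N$. It acts on tuples componentwise.
\end{definition}

Such a map $\theta$ fixes all multiples of $\frac1N$ and preserves every comparison in the definitions of the connectives. It therefore restricts to $[0,1]$ and commutes with all connectives, with suprema and with G\"odel implication. Consequently, it preserves types and anchors and commutes with $w_R$ and $\Phi$. We compute in the fixed number field $\mathbb Q(A)$, where arithmetic and comparisons take polynomial time.

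\begin{lemma}\label{lem:orbits}
Let $P\subseteq\mathbb Q(A)\cap[0,1]$ be finite and $d\ge1$.
\begin{enumerate}
\item There is a set $\Grid_d(P)\subseteq\mathbb Q(A)$ of $O(Nd(|P|+1))$ numbers such that every $\Aut(P)$-orbit in $[0,1]^d$ meets $\Grid_d(P)^d$. It can be listed with polynomial time per element.
\item In polynomial time, one can decide whether two tuples lie in the same $\Aut(P)$-orbit, and compute the supremum of the orbit of a single number.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
An orbit is determined by the position of each component among the multiples of $\frac1{2N}$, together with the order of the distances to $\frac1N\mathbb Z$. See Appendix~\ref{app:orbits}.
\end{proof}

\begin{theorem}\label{thm:upper}
If all connectives in $F$ are octagonal, then satisfiability of $\SHOI(F)$ knowledge bases is decidable in time $2^{O(kmn)}$, and hence in \EXP. In particular, threshold satisfiability in $\ALC(F)$ is decidable in time $2^{O(n^2)}$.
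\end{theorem}

\begin{proof}
The condition on $\tau$ in Lemma~\ref{lem:types} is invariant under $\Aut(\emptyset)$. So it suffices to try the anchors in $\Grid_{km}(\emptyset)^{km}$, of which there are $2^{O(kmn)}$.

Fix such an anchor $\tau$, and let $P$ be the set of its values. Put $W_0=V_\tau$ and $W_{j+1}=\Phi(W_j)$. Each $W_j$ is a union of $\Aut(P)$-orbits, and there are only $2^{O(mn)}$ orbits. The decreasing sequence therefore stabilizes after $2^{O(mn)}$ steps. As $\Phi$ is monotone, its limit is the largest $W\subseteq V_\tau$ with $\Phi(W)=W$. We accept if this limit contains all $t_o$.

We store $W_j$ as the finite set $W_j\cap\Grid_m(P)^m$. Membership of any other type is tested by comparing its orbit with the stored ones. It remains to check \eqref{eq:phi} for a stored type $s$ and a concept $\exists R.C$. Let $P'$ consist of $P$ and the values of $s$. The set $W_j$ is invariant under $\Aut(P')$, and the map $h(t)=\min(w_R(s,t),t(C))$ commutes with this group. Hence $h[W_j]$ is the union of the $\Aut(P')$-orbits of the numbers $h(t)$ for $t\in W_j\cap\Grid_m(P')^m$. Its supremum is thus computable by Lemma~\ref{lem:orbits}.

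Only three levels of grids occur, so all numbers have polynomial length and all grids have $2^{O(n)}$ elements. Each anchor therefore costs time $2^{O(mn)}$. For threshold satisfiability in $\ALC(F)$, we have $k=1$ and $m=O(n)$.
\end{proof}

\section{Register Programs and the Optimal Exponent}

Both hardness results rest on a small programming language that compiles into TBoxes. In the following definition and lemma, $F$ is arbitrary.

\begin{definition}
\begin{enumerate}[wide]
\item Fix finitely many atomic concepts, called \emph{registers}, and finitely many \emph{labels} $\ell$. \emph{Formulas} are given by
\[
\varphi,\psi::=C\le D\mid\ell\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid\exists\vec Y.\varphi\mid\Lim Y.\varphi,
\]
where $C,D$ are built from registers, constants and connectives, $\vec Y$ is a list of registers and $Y$ is a register. A \emph{program} assigns to each label $\ell$ a formula $\varphi_\ell$, written $\ell:=\varphi_\ell$.
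\item Formulas are evaluated at \emph{valuations} $v$ of the registers in $[0,1]$, with the usual meaning of $\le$, $\wedge$, $\vee$ and $\exists$. We put $v\models\Lim Y.\varphi$ if for every $\eta>0$ there is $y\in[0,1]$ with $y>v(Y)-\eta$ and $v[Y\mapsto y]\models\varphi$. Labels denote the greatest fixpoint of their definitions. We call $\exists\vec Y$ and $\Lim Y$ \emph{quantifiers}.
\item We use $C=D$, $\top$ and $\bot$ as the evident abbreviations. For a formula $\psi$ relating $\vec X$ to auxiliary registers $\vec X'$, we write
\[
\langle\vec X:\psi\rangle\varphi\quad\text{for}\quad\exists\vec X'.\bigl(\psi\wedge\exists\vec X.(\vec X=\vec X'\wedge\varphi)\bigr).
\]
This updates $\vec X$ according to $\psi$ and continues with $\varphi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compile}
Given a program and a formula $\varphi_0$, one can compute in polynomial time an instance of threshold satisfiability in $\ALC(F)$ that is satisfiable iff some valuation satisfies $\varphi_0$. If the input has size $s$, with $q$ quantifier occurrences and $r$ registers, then the instance has size $O(s+qr)$.
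\end{lemma}

\begin{proof}[Proof sketch]
Subformulas become two-valued atomic concepts, and quantifiers become roles. To copy a register exactly along a fuzzy role, we split its value into three summands of size at most $\frac13$. See Appendix~\ref{app:compile}.
\end{proof}

The lower bound exploits that $b$ registers of precision $2^{-b}$ hold $b^2$ bits, while the constant fixing the precision needs to be written only a bounded number of times.

\begin{theorem}\label{thm:lower}
There is $\gamma>0$ such that threshold satisfiability in $\ALC(\emptyset)$ is not decidable in deterministic time $O(2^{\gamma n^2})$.
\end{theorem}

\begin{proof}
There is a language $L\subseteq\{1\}^*$ that is decidable in time $2^{O(b^2)}$ on input $1^b$, but not in time $O(2^{b^2/2})$. This is the usual diagonalization: for $b=2^i(2j+1)$, run the $i$-th machine on $1^b$ for $2^{b^2}$ steps and reverse its answer. It suffices to reduce $L$ in polynomial time to instances of size $O(b)$. We do so by checking a computation table backwards, as in~\cite{CKS81}.

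Take a one-tape machine for $L$, and regard its state as part of the content of the scanned cell. We may assume that it finally idles on cell~$0$, whose content is then a fixed symbol $\mathsf{acc}$ iff the input is accepted. Let $b\ge2$, $B=2^b$ and $d=\kappa b$. Here, the integer $\kappa\ge1$ is fixed so that the machine uses fewer than $B^d-1$ steps and cells. View the tape as cyclic of length $B^d$. The content of cell $i$ at time $t+1$ is then a fixed function $\mu$ of the contents of cells $i-1,i,i+1$ at time $t$.

Put $\epsilon=1/(B-1)$. We encode a number $\sum_{j<d}a_jB^j$ with digits $0\le a_j<B$ in $d$ registers with values $a_j\epsilon$. Define
\begin{align*}
\mathsf{pred}(\vec X,\vec Y)&:=\exists U,U'.\,(\epsilon\le U\wedge U'=U\ominus\epsilon\wedge\mathsf{dec}_0),\\
\mathsf{dec}_j&:=(X_j=0\wedge Y_j=1\wedge\mathsf{dec}_{j+1})\vee(X_j=U\wedge Y_j=U'\wedge\mathsf{eq}_{j+1}),\\
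\mathsf{eq}_j&:=X_j=Y_j\wedge\mathsf{eq}_{j+1}
\end{align*}
for $j<d$, and $\mathsf{dec}_d:=\top$, $\mathsf{eq}_d:=\top$. These labels have total size $O(b)$. If one of $\vec X,\vec Y$ encodes a number, then $\mathsf{pred}(\vec X,\vec Y)$ holds iff both do and $Y\equiv X-1\pmod{B^d}$. We use registers $\vec T$ for time and $\vec I$ for position. Three copies of $\mathsf{pred}$ give updates $\langle T^-\rangle$, $\langle I^-\rangle$ and $\langle I^+\rangle$, which decrement or increment the encoded numbers.

Initially, cell $0$ holds a start symbol, cells $1,\dots,b$ hold $1$, and all others are blank. With $H=I_1\sqcup\dots\sqcup I_{d-1}$, these three cases are detected by
\[
H=0\wedge I_0=0,\qquad H=0\wedge\epsilon\le I_0\wedge I_0\le b\epsilon,\qquad\epsilon\le H\vee(b+1)\epsilon\le I_0.
\]
Let $\mathsf{init}_\sigma$ be the respective formula for these three contents $\sigma$, and $\bot$ for all others. With $J=T_0\sqcup\dots\sqcup T_{d-1}$, put
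\begin{multline*}
\mathsf{cell}_\sigma:=(J=0\wedge\mathsf{init}_\sigma)\;\vee\\
\Bigl(\epsilon\le J\wedge\langle T^-\rangle\bigvee_{\mu(\sigma_1,\sigma_2,\sigma_3)=\sigma}\bigl(\langle I^-\rangle\mathsf{cell}_{\sigma_1}\wedge\mathsf{cell}_{\sigma_2}\wedge\langle I^+\rangle\mathsf{cell}_{\sigma_3}\bigr)\Bigr).
\end{multline*}
By induction on $t$, a valuation encoding $(t,i)$ satisfies $\mathsf{cell}_\sigma$ iff cell $i$ holds $\sigma$ at time $t$. So $\bigwedge_j(T_j=1\wedge I_j=0)\wedge\mathsf{cell}_{\mathsf{acc}}$ is satisfiable iff $1^b\in L$.

The program has $O(b)$ registers, $O(1)$ quantifier occurrences, and $O(1)$ occurrences of constants other than $0$ and $1$, each of length $O(b)$. Its size is $O(b)$, and Lemma~\ref{lem:compile} yields an instance of size $O(b)$.
\end{proof}

\begin{remark}
Two-valued $\ALC$ with TBoxes is decidable in time $2^{O(n)}$. So there is no polynomial-time reduction from non-expansive fuzzy $\ALC$ to it with output size $o(n^2)$.
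\end{remark}

\section{The Limit of Decidability}

We proceed in two steps. First, any definable curve other than a rational shift or reflection lets us simulate counters. Second, a semialgebraic connective that yields no such curve is octagonal.

\begin{definition}
A subset of $[0,1]^d$ is \emph{expressible} if it is defined by a formula without labels. The set $F$ is \emph{rigid} if the following holds: whenever $u<v$ are rational and $g\colon[u,v]\to[0,1]$ is a $C^1$ function with expressible graph and nowhere vanishing derivative, $g$ has the form $\pm x+q$ with $q$ rational.
\end{definition}

Within the unit cube, closed boxes with rational corners, equations $y=\pm x+q$ with $q$ rational, and the graphs of the connectives in $F$ are all expressible. Expressible sets are closed under finite unions, intersections, products and projections. They are also closed under \emph{topological closure}. Indeed, if $\varphi(\vec Z)$ defines $M\subseteq[0,1]^d$, then $\overline M$ is defined in the registers $\vec X$ by
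\begin{multline*}
\exists\vec L,\vec U.\Bigl(\bigwedge_i(L_i=X_i\wedge U_i=\neg X_i)\wedge\Lim L_1\cdots\Lim L_d\,\Lim U_1\cdots\Lim U_d.\\
\exists\vec Z.\bigl(\varphi(\vec Z)\wedge\bigwedge_i(L_i\le Z_i\wedge U_i\le\neg Z_i)\bigr)\Bigr).
\end{multline*}
If this formula holds at $x$, then for each $\eta>0$ it supplies $z\in M$ with $|z_i-x_i|<\eta$ for all~$i$. Conversely, if $x\in\overline M$, then the second line holds whenever all $L_i$ and $U_i$ have been lowered by positive amounts, truncating at $0$. This suffices for all the $\mathsf{lim}$ quantifiers.

\begin{lemma}\label{lem:counter}
If $F$ is not rigid, then threshold satisfiability in $\ALC(F)$ is undecidable.
\end{lemma}

\begin{proof}
Let $g\colon[u,v]\to[0,1]$ violate rigidity. Passing to $1-g$ if necessary, we may assume $g'>0$. For rational $q$, the relation
\[
S_q=\{(x,y)\in[u,v]^2\mid y=g(x)+q\}
\]
is expressible. We construct an expressible relation $S$ and points $x_0,x_1,\dots$ such that $x_0$ is rational, $x_j\ne x_0$ for $j>0$, and for all $j,y$,
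\begin{equation}\label{eq:succ}
S(x_j,y)\iff y=x_{j+1},\qquad S(y,x_{j+1})\iff y=x_j.
\end{equation}

Suppose first that $g'$ is not identically $1$. Then $g'\ne1$ on some open interval. There, $x-g(x)$ is strictly monotone, so it takes a rational value $q$ at some point $p$. The strictly increasing map $h=g+q$ fixes $p$, and $0<h'(p)\ne1$. Hence either $h$ or $h^{-1}$ has derivative in $(0,1)$ near $p$. Let $S$ be $S_q$ or its converse, accordingly. For a rational $x_0>p$ close to $p$, the iterates $x_j$ decrease strictly towards $p$ and satisfy \eqref{eq:succ}.

Otherwise, $g(x)=x+\alpha$ with $\alpha$ irrational. Put $\lambda=v-u$, choose a rational $q$ with $0<\alpha+q<\lambda$, and let $S=S_q\cup S_{q-\lambda}$. This is rotation by $\alpha+q$ modulo $\lambda$. Let $x_0$ be the midpoint of $[u,v]$, and let $x_j\in[u,v)$ be congruent to $x_0+j(\alpha+q)$ modulo $\lambda$. For $j>0$, the point $x_j$ is irrational, so it differs from $x_0$, $u$ and $v$. This gives \eqref{eq:succ}.

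We now reduce from the undecidable problem of whether a two-counter machine runs forever from counters $(0,0)$~\cite{Minsky67}. We store counter value $j$ as $x_j$. Formulas need not be able to express $X\ne x_0$, so we keep a positive lower bound for the relevant distances to $x_0$ in an extra register $E$. The concept
\[
\delta(X)=(X\ominus x_0)\sqcup(\neg X\ominus(1-x_0))
\]
has value $|X-x_0|$. Each instruction becomes a label $\ell$. For halting, put $\ell:=\bot$. For incrementing counter $i$ and continuing at $\ell'$, put
\[
\ell:=\langle X_i:S(X_i,X_i')\rangle\,\langle E:E'=E\sqcap\delta(X_i)\rangle\,\ell'.
\]
For continuing at $\ell'$ if counter $i$ is zero, and otherwise decrementing it and continuing at $\ell''$, put
\[
\ell:=(\delta(X_i)\le0\wedge\ell')\vee\bigl(E\le\delta(X_i)\wedge\langle X_i:S(X_i',X_i)\rangle\,\ell''\bigr).
\]
Say that a valuation \emph{represents} $(j_1,j_2)$ if $X_i=x_{j_i}$ for $i=1,2$, $E>0$, and $E\le|x_j-x_0|$ for $1\le j\le\max(j_1,j_2)$. At such a valuation, $\delta(X_i)\le0$ holds iff $j_i=0$, and $E\le\delta(X_i)$ holds iff $j_i>0$. By \eqref{eq:succ}, the updates are possible and uniquely determined, and they lead to a valuation representing the next counter values.

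If the machine halts, backward induction along its run shows that the initial label $\ell_0$ fails at all valuations representing $(0,0)$. If it does not halt, the valuations representing the configurations of its run form a postfixpoint of the program. So $X_1=x_0\wedge X_2=x_0\wedge E=1\wedge\ell_0$ is satisfiable iff the machine runs forever. Now apply Lemma~\ref{lem:compile}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ be rigid, and let $B\subseteq[0,1]^e$ be a closed box with rational corners and non-empty interior. Then every $C^1$ function $\phi\colon B\to[0,1]$ with expressible graph is constant or of the form $\pm x_i+q$ with $q$ rational.
\end{lemma}

\begin{proof}
Let $b$ be a rational interior point of $B$, and let $w\in\{-1,0,1\}^e$. On small rational intervals around $\frac12$, the function $g(t)=\phi(b+(t-\frac12)w)$ has expressible graph. By rigidity, $\nabla\phi(b)\cdot w=g'(\frac12)\in\{-1,0,1\}$.

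Taking unit vectors for $w$ shows that $\nabla\phi(b)\in\{-1,0,1\}^e$. Taking $w=\nabla\phi(b)$ then shows that at most one entry is non-zero. Since rational points are dense and $B$ is connected, the continuous map $\nabla\phi$ is constant. So $\phi$ is constant or equal to $\pm x_i+c$ for a real $c$. In the latter case, rigidity applied to $g$, with $w$ the $i$-th unit vector, shows that $c$ is rational.
\end{proof}

For the rest of the section, the connectives in $F$ are semialgebraic. Then all expressible sets are semialgebraic. We use the following standard facts~\cite[Sections~2.8 and~9.1]{BCR98}, with $\dim\emptyset=-1$.
\begin{itemize}
\item Semialgebraic maps do not increase dimension, and injective ones preserve it. A non-empty semialgebraic set $X$ satisfies $\dim(\overline X\setminus X)<\dim X$.
\item Every semialgebraic set $X$ has a finite partition into connected analytic submanifolds, called \emph{strata}, such that for each stratum $M$, the set $(\overline M\cap X)\setminus M$ is a union of strata of smaller dimension.
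\end{itemize}

\begin{definition}
A \emph{flat} is a non-empty subset of $[0,1]^d$ defined by finitely many equations $x_j=\pm x_i+q$, with $i\ne j$ and $q$ rational, and $x_j=a$, with $\{a\}$ expressible.
\end{definition}

Expressible numbers $a$ are algebraic, so flats are both expressible and octagonal. A flat is the intersection of its affine hull with the cube. Hence two distinct flats of dimension at most $e$ meet in dimension less than $e$.

\begin{lemma}\label{lem:cover}
If $F$ is rigid, then every expressible set $X$ is covered by finitely many flats of dimension at most $\dim X$.
\end{lemma}

\begin{proof}[Proof sketch]
Near a point of a maximal stratum, $X$ is the graph of an analytic map, to which Lemma~\ref{lem:local} applies. See Appendix~\ref{app:cover}.
\end{proof}

\begin{lemma}\label{lem:octagonal}
If $F$ is rigid, then every $f\in F$ is octagonal.
\end{lemma}

\begin{proof}
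Let $f$ have arity $r$. For $Y\subseteq[0,1]^r$, write $G_Y$ for the graph of $f$ restricted to $Y$, and let $\pi$ be the projection that drops the last coordinate. We show by induction on $e=\dim L$ that $G_L$ is octagonal for every flat $L\subseteq[0,1]^r$. This suffices, since the cube is a flat.

The set $G_L$ is expressible and has dimension $e$. By Lemma~\ref{lem:cover}, it is covered by pairwise distinct flats $K_1,\dots,K_s\subseteq L\times[0,1]$ of dimension at most $e$. The expressible sets $P_i=\pi[G_L\cap K_i]$ cover $L$. As $G_L$ is a graph, we have $P_i\cap P_j\subseteq\pi[K_i\cap K_j]$, which has dimension less than $e$ for $i\ne j$. The sets $\overline{P_i}\setminus P_i$ also have dimension less than $e$. So the expressible set
\[
Z=\bigcup_{i\ne j}\overline{P_i}\cap\overline{P_j}
\]
has dimension less than $e$.

By Lemma~\ref{lem:cover}, $Z$ is covered by finitely many flats of dimension less than $e$. Each of them has a defining equation that fails somewhere on $L$. Let $H_1,\dots,H_l$ be the hyperplanes given by these equations, so that $Z\subseteq\bigcup_jH_j$. Each $L\cap H_j$ is empty or a flat of dimension less than $e$. By induction, $G_{L\cap H_j}$ is octagonal.

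The rest of $L$ is a finite union of non-empty sets $Y$, each obtained by intersecting $L$ with one open side of every $H_j$. Such a set $Y$ is octagonal, convex, of dimension $e$, and disjoint from $Z$. The closed sets $\overline{P_i}$ cover $Y$ and are pairwise disjoint on it. Since $Y$ is connected, it meets only one of them, and hence $Y\subseteq P_i$ for some $i$. Then $\pi[K_i]\supseteq Y$ has dimension $e\ge\dim K_i$, so the linear map $\pi$ is injective on the convex set $K_i$. It follows that $G_Y=K_i\cap(Y\times[0,1])$, which is octagonal.
\end{proof}

We thus arrive at the classification.

\begin{theorem}\label{thm:dichotomy}
Let $F$ be a finite set of semialgebraic connectives.
\begin{enumerate}
\item If all connectives in $F$ are octagonal, then satisfiability in $\SHOI(F)$ is \EXP-complete, and the optimal running time for threshold satisfiability in $\ALC(F)$ is $2^{\Theta(n^2)}$.
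\item Otherwise, threshold satisfiability in $\ALC(F)$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim combines Theorems~\ref{thm:upper} and~\ref{thm:lower} with \EXP-hardness of threshold satisfiability in $\ALC(\emptyset)$~\cite{GSW25}. In the second case, $F$ is not rigid by Lemma~\ref{lem:octagonal}, so Lemma~\ref{lem:counter} applies.
\end{proof}

For continuous connectives, this shows that the non-expansive base is maximal.

\begin{corollary}\label{cor:maximal}
Let $f$ be a continuous semialgebraic connective.
\begin{enumerate}
\item Threshold satisfiability in $\ALC(\{f\})$ is decidable iff $f$ is given by a term in $\neg$, $\sqcap$, rational shifts and algebraic truth constants.
\item If $f$ is definable in \L{}ukasiewicz logic with rational constants, then decidability holds iff $f$ is non-expansive for the maximum norm, iff $f$ is definable in the non-expansive base.
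\end{enumerate}
\end{corollary}

\begin{proof}
We use the max-min representation theorem~\cite{Ovchinnikov02}: a continuous piecewise affine function on a closed convex domain is a maximum of minima of its finitely many affine pieces.

(1) Pushing negations and shifts inwards turns a term into a lattice combination of functions $\pm x_i+q$ and algebraic constants. Its graph is therefore octagonal. Conversely, let $f$ be octagonal. By Example~\ref{ex:octagonal}, outside finitely many hyperplanes $f$ agrees at each point with one of finitely many functions $\pm x_i+q$ or algebraic constants. By continuity, this holds everywhere, so $f$ is a maximum of minima of these functions. Truncating each of them to $[0,1]$ gives the required term.

(2) Here $f$ is piecewise affine with integer slopes and rational constant terms. If $f$ is non-expansive, then the gradient of each full-dimensional piece has $\ell_1$-norm at most $1$. Each piece is thus a rational constant or of the form $\pm x_i+q$. As in (1), $f$ is then definable in the non-expansive base, which implies decidability. Conversely, decidability implies that $f$ is given by a term as in (1), and all such terms are non-expansive.
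\end{proof}

\begin{remark}
Lemmas~\ref{lem:counter} and~\ref{lem:local} do not use semialgebraicity. So an arbitrary connective causes undecidability if, on some open box, it is $C^1$ but neither constant nor of the form $\pm x_i+q$. This covers logistic functions, for instance.
\end{remark}

\begin{remark}
Unattained suprema enter the undecidability proof only through $\mathsf{lim}$, which we use only to form the closures $\overline{P_i}$. For continuous $f$, the sets $P_i$ are already closed, so the argument works without $\mathsf{lim}$. The model in Appendix~\ref{app:compile} can then be made finitely branching by keeping one witnessing edge per element and quantifier. For continuous connectives, undecidability therefore also holds over \emph{witnessed} models, in which all suprema are attained.
\end{remark}

\section{Conclusion}

We have shown that reasoning over general TBoxes in non-expansive fuzzy $\ALC$ takes time $2^{\Theta(n^2)}$, and that the logic stays in \EXP under adding transitive roles, role hierarchies, inverses, nominals and octagonal connectives. Every other semialgebraic connective makes it undecidable.

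Some questions remain open here. We do not know whether the bound $2^{O(kmn)}$ is optimal when there are many individuals, or when role hierarchies and transitivity are combined. We have also not treated number restrictions, or the classification of discontinuous connectives over witnessed models.

\appendix
\section{Appendix}

We supply the three proofs that were sketched above.

\subsection{Proof of Lemma~\ref{lem:orbits}}\label{app:orbits}

Let $\rho(x)\in[0,\frac1{2N}]$ be the distance from $x$ to $\frac1N\mathbb Z$, and put $\Lambda=\{0,\frac1{2N}\}\cup\rho[P\cup A]$. Every $\theta\in\Aut(P)$ fixes the multiples of $\frac1{2N}$ and commutes with $\rho$. So it restricts to an increasing bijection of $[0,\frac1{2N}]$ that fixes $\Lambda$ pointwise. Conversely, each such bijection extends by oddness and translation to an element of $\Aut(P)$.

A number $x$ is determined by $\lfloor2Nx\rfloor$ and $\rho(x)$. Hence two tuples $(x_i)$ and $(y_i)$ lie in the same orbit iff
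\begin{itemize}
\item $\lfloor2Nx_i\rfloor=\lfloor2Ny_i\rfloor$ for all $i$, and
\item the tuples $(\rho(x_i))$ and $(\rho(y_i))$ are ordered in the same way, both internally and relative to $\Lambda$.
\end{itemize}
For sufficiency, interpolate linearly between the prescribed values. The criterion can be checked in polynomial time. It also shows that the orbit of a single number $x$ is $\{x\}$ if $\rho(x)\in\Lambda$. Otherwise, the orbit is the open interval between the nearest points of $\rho^{-1}[\Lambda]$ on either side of $x$. This proves the second claim.

For the first claim, cut each gap between consecutive points of $\Lambda$ into $d+1$ equal parts. Let $\Grid_d(P)$ consist of all $x\in[0,1]$ such that $\rho(x)$ is a cut point or lies in $\Lambda$. There are at most $2N(d+1)|\Lambda|+1$ such numbers, each given by an explicit rational linear expression. The $\rho$-values of a $d$-tuple occupy at most $d$ points in each gap. They can therefore be moved to cut points while preserving their order.\qed

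\subsection{Proof of Lemma~\ref{lem:compile}}\label{app:compile}

For each label, and each subformula $\varphi$ of $\varphi_0$ or of the program, take a fresh atomic concept $Q_\varphi$. For each quantified subformula, take a fresh role name $R_\varphi$. The TBox contains $Q_\varphi\sqcap\neg Q_\varphi\sqsubseteq0$, which makes $Q_\varphi$ two-valued, and the following GCIs:
\[
\begin{array}{l|l}
\varphi&\text{GCIs}\\\hline
C\le D&Q_\varphi\sqcap C\sqsubseteq D\\
\ell&Q_\ell\sqsubseteq Q_{\varphi_\ell}\\
\psi\wedge\chi&Q_\varphi\sqsubseteq Q_\psi\sqcap Q_\chi\\
\psi\vee\chi&Q_\varphi\sqsubseteq Q_\psi\sqcup Q_\chi\\
\exists\vec Y.\psi&Q_\varphi\sqsubseteq\exists R_\varphi.Q_\psi\\
\Lim Y.\psi&Q_\varphi\sqcap D\sqsubseteq\exists R_\varphi.(Q_\psi\sqcap D)\quad\text{for }D\in\{Y\sqcup\frac12,\;Y\oplus\frac12\}
\end{array}
\]
For each quantified $\varphi$ and each register $X$ not bound by its outermost quantifier, we add the six \emph{copying axioms}
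\[
\exists R_\varphi.D\sqsubseteq D\qquad\text{for }D=(E\ominus\tfrac j3)\sqcap\tfrac13,\quad E\in\{X,\neg X\},\quad j\in\{0,1,2\}.
\]
The only assertion is $Q_{\varphi_0}(o)\ge1$. The size bound is immediate.

Suppose that some valuation satisfies $\varphi_0$. Take all valuations as the domain, interpret registers by their values, and let $Q_\varphi$ be the characteristic function of $\varphi$. Let $R_\varphi(v,v')=1$ if $v$ and $v'$ agree outside the registers bound by the outermost quantifier of $\varphi$, and $R_\varphi(v,v')=0$ otherwise. All GCIs hold; for $\mathsf{lim}$, use that both concepts $D$ are monotone and continuous in $Y$. Interpret $o$ as a valuation satisfying $\varphi_0$.

Conversely, let $\I$ be a model, and let $v_x$ be the valuation of the registers at $x$. We first observe that
\begin{equation}\label{eq:copy}
R_\varphi^\I(x,y)>\tfrac13\ \text{ implies that $v_x$ and $v_y$ agree outside the bound registers.}
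\end{equation}
Indeed, the concepts $D$ in the copying axioms have values at most $\frac13$, so these axioms give $D^\I(y)\le D^\I(x)$. Summing over $j$ yields $E^\I(y)\le E^\I(x)$ for both $E=X$ and $E=\neg X$.

Now interpret each label $\ell$ by $\{v_x\mid Q_\ell^\I(x)=1\}$. We show by induction on $\varphi$ that $Q_\varphi^\I(x)=1$ implies $v_x\models\varphi$ under this interpretation. Comparisons, labels, $\wedge$ and $\vee$ are immediate. For $\varphi=\exists\vec Y.\psi$, there is $y$ with $R_\varphi^\I(x,y)>\frac13$ and $Q_\psi^\I(y)=1$, and \eqref{eq:copy} applies.

For $\varphi=\Lim Y.\psi$, put $a=Y^\I(x)$, and let $\eta>0$ be small.
\begin{itemize}
\item If $a>\frac12$, the axiom for $Y\sqcup\frac12$ gives $y$ such that $R_\varphi^\I(x,y)$, $Q_\psi^\I(y)$ and $\max(Y^\I(y),\frac12)$ all exceed $a-\eta>\frac12$.
\item If $a\le\frac12$, the axiom for $Y\oplus\frac12$ gives $y$ such that $R_\varphi^\I(x,y)$, $Q_\psi^\I(y)$ and $Y^\I(y)+\frac12$ all exceed $a+\frac12-\eta>\frac13$.
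\end{itemize}
In both cases, $R_\varphi^\I(x,y)>\frac13$, $Q_\psi^\I(y)=1$ and $Y^\I(y)>a-\eta$. By \eqref{eq:copy} and the induction hypothesis, $v_x\models\varphi$.

By the axioms $Q_\ell\sqsubseteq Q_{\varphi_\ell}$, our interpretation of the labels is a postfixpoint, and so is contained in the greatest fixpoint. As formulas are monotone in the labels, $v_{o^\I}$ satisfies $\varphi_0$.\qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Stratify $X\subseteq[0,1]^d$, and call a stratum \emph{maximal} if it is not contained in the closure of another one. The closures of the maximal strata cover $X$, and flats are closed. So it suffices to show that a maximal stratum $M$, say of dimension $e$, lies in a flat of dimension at most $e$.

Fix $p\in M$. By maximality, $M$ is disjoint from the closures of the other strata, so $X$ and $M$ agree near $p$. After permuting coordinates, $M$ is near $p$ the graph of an analytic map $(\phi_{e+1},\dots,\phi_d)$ in the variables $x_1,\dots,x_e$. Intersecting $X$ with a suitable rational box shows that the graph of this map is expressible over some closed rational box $B\subseteq[0,1]^e$ with non-empty interior. By projection, so is the graph of each $\phi_j$ over $B$.

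By Lemma~\ref{lem:local}, each $\phi_j$ is, on $B$, of the form $\pm x_i+q$ with $q$ rational, or a constant $a$. (If $e=0$, it is trivially a constant.) In the constant case, a further projection shows that $\{a\}$ is expressible. The resulting $d-e$ equations for $x_{e+1},\dots,x_d$ define a flat of dimension at most $e$. They hold on a non-empty open subset of the connected analytic manifold $M$, and therefore on all of $M$.\qed

\end{document}
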